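# Non-perturbative quasi-localization on noncommutative solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider adjoint fields on noncommutative vortices and instantons whose world-volume gauge theory is in the Higgs phase. In several examples, the light states of these fields are known to escape into the bulk at leading order in the symmetry breaking parameters. We prove quasi-localization without a small parameter and for states of all masses. The mass operator has purely absolutely continuous spectrum for the rotationally symmetric BPS vortices at any $0<\theta v^2<1$, and for all axially symmetric $U(N)$ instantons without zero-size constituents. The same holds for almost every point of the instanton moduli space, at any charge and any $N\ge2$. When zero-size instantons are added to these instanton backgrounds, the strictly localized modes are exactly those attached to them.

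## 1 Introduction and summary

A particle on a brane may leak into extra dimensions if it mixes with a continuum of bulk modes. It stays on the brane forever only if the mass operator has a normalizable eigenvector. When the bulk is gapless, such an eigenvector is a bound state embedded in the continuum.

Dubovsky, Rubakov and Sibiryakov [1] studied this question for solitons of noncommutative gauge theories, which carry a gauge group on their world-volume. They found that the light localized states acquire widths once this group is broken, and suggested that the effect is generic. Their calculation is to leading order in the symmetry breaking parameters. It covers coincident vortices [2], the $U(2)$ one-instanton [3, 4], block-diagonal sums of the latter, and one special two-instanton. It does not decide whether bound states exist at finite instanton size, whether some heavy states stay bound, or what happens for a general multi-instanton.

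There are several related results. Wimmer [5] studied fluctuations about a zero-size instanton and about the $U(1)$ one-instanton with unequal noncommutativity parameters. Radiative decay of scalar solitons was analyzed in Ref. [6]. On the noncommutative plane, rotational symmetry reduces the Laplacian to Jacobi matrices of Laguerre type. Krueger and Soffer [7] excluded embedded eigenvalues for a rank-one perturbation of such a matrix, and Yafaev [8] developed scattering theory for decaying perturbations. We know of no result that excludes bound states on non-Abelian noncommutative instantons of finite size.

In this paper we treat the problem exactly. Let $H$ be the mass operator of an adjoint scalar, which also governs the gauge field polarized along the commutative dimensions [1]. We say that a soliton is *leaky* if the spectrum of $H$ is purely absolutely continuous. There are then no strictly localized modes. Moreover, by the Riemann–Lebesgue lemma, every matrix element of a normalizable wave packet tends to zero at large times.

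In Sect. 2 we illustrate the mechanism on the vortex, with the following result.

**(A)** *The BPS solution describing $m$ coincident vortices is leaky for every $m\ge1$ and every $0<\theta v^2<1$.*

Sect. 3 contains the general analysis. In Sect. 4 we apply it to $U(N)$ instantons of charge $k$, in the setting of Ref. [1], where both the noncommutativity and the field strength are anti-self-dual. An instanton is *regular* if it has no zero-size constituents, so that its world-volume group is completely broken. Our main results, valid for all $N\ge2$ and $k\ge1$, are these.

**(B)** *Every regular axially symmetric instanton is leaky, whatever its size.* This class includes all the completely Higgsed instantons of Ref. [1].

**(C)** *Almost every regular instanton is leaky. For each $\Lambda$, the regular instantons for which $H$ has an eigenvalue $\lambda\le\Lambda$ form a closed set of measure zero.*

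**(D)** *Every instanton is a direct sum of a regular one and zero-size ones. If the regular part is leaky, the strictly localized modes span exactly those blocks of the field which have an index on a zero-size constituent.*

Thus the genericity suggested in Ref. [1] holds for instantons of all ranks and charges. We do not compute widths at finite size, and we do not know whether the exceptional set in (C) is empty.

Our method adapts the arguments of Kato [9], Agmon [10], and Froese and Herbst [11] for Schrödinger operators. In that setting the last step is unique continuation. Here unique continuation fails in general, as zero-size instantons show. We replace it by an algebraic consequence of anti-self-duality, followed by analytic continuation over the moduli space. For the persistence of embedded eigenvalues in other settings, see Ref. [12].

## 2 Quasi-localization on noncommutative vortex

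### 2.1 Vortex solutions

Consider the $U(1)$-Higgs theory of Refs. [1, 2] at $0<\theta v^2<1$, and let $\omega^2=1-\theta v^2$. The gauge field of the BPS $m$-vortex is a weighted shift in the Fock basis,

$$C|j-1\rangle=c_j|j\rangle,\qquad c_j^2=j\omega^2\quad(0\le j\le m),\qquad c_{m+n}^2=n+q_n\quad(n\ge1).$$

As shown in Ref. [2], $q_0=m\omega^2$, $q_n\to0$, and

$$q_{n+1}-2q_n+q_{n-1}=\frac{q_n}{n}\,(q_n-q_{n-1}+\theta v^2).\tag{1}$$

We need two properties of this solution. First, $c_j\ne0$ for $j\ge1$. Indeed, if $q_n=-n$, then Eq. (1) gives $q_{j+1}-q_j=-\theta v^2$ for all $j\ge n$, contrary to $q_j\to0$.

Second,

$$c_{m+n}=\sqrt n+O(n^{-3/2}).\tag{2}$$

To see this, write the right-hand side of Eq. (1) as $\varkappa_nq_n$. For $n\ge n_0$, with $n_0$ large, $\varkappa_n\ge\theta v^2/(2n)$. The sequences $y_n=c/n\pm q_n$, with $c>0$, then obey $y_{n+1}-2y_n+y_{n-1}\le\varkappa_ny_n$, so they have no negative minimum beyond $n_0$. They tend to zero, and $y_{n_0}\ge0$ for large $c$. Hence $|q_n|\le c/n$.

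### 2.2 Adjoint scalar

In $2d$ noncommutative dimensions, the mass term of an adjoint field $f$ is $\theta^{-1}\mathrm{Tr}\,f^\dagger Hf$, where

$$Hf=\frac12\sum_{i=1}^d\Big([C_i^\dagger,[C_i,f]]+[C_i,[C_i^\dagger,f]]\Big).\tag{3}$$

For the vortex $d=1$. On a mode $f=\sum_jf_j|j+l\rangle\langle j|$ of angular momentum $l\ge0$, one has

$$(Hf)_j=\tfrac12\big(c_j^2+c_{j+1}^2+c_{j+l}^2+c_{j+l+1}^2\big)f_j-c_jc_{j+l}f_{j-1}-c_{j+1}c_{j+l+1}f_{j+1}.$$

At $\omega=0$ this chain is cut, and its first sites support localized modes. At $\omega\ne0$ an eigenvector cannot have a last non-zero component $f_j$, since the next equation would read $c_{j+1}c_{j+l+1}f_j=0$. We show in Sect. 3 that a normalizable eigenvector of positive eigenvalue must have such a last component.

The hypotheses of Sect. 3 are readily checked. Identify $|m+n\rangle$ with the $n$-th bulk state. By Eq. (2) the background is admissible, and it is axially symmetric with $L|j\rangle=(j-m)|j\rangle$. A shift with non-zero weights has no eigenvectors. Lemma 1 and Proposition 1 therefore exclude all eigenvalues of $H$, and Proposition 3 gives (A).

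The vortex could also be treated by one-dimensional methods, as in Refs. [7, 8]. A general instanton admits no such reduction.

## 3 Non-perturbative analysis

### 3.1 Admissible backgrounds

Let $d=1$ or $2$, and let $\mathcal F$ be the Fock space of oscillators $a_1,\dots,a_d$. The fields are operators in

$$\mathcal E=(\mathcal F\otimes\mathbb C^N)\oplus\mathbb C^k.$$

We extend $a_i$ and the number operator $\hat n$ by zero to $\mathbb C^k$. Put $\nu=\hat n+1$, and let $\Pi_j$ project on $\hat n=j$. An operator $K$ has *order $p$* if, for every $\delta>0$,

$$\|\Pi_jK\Pi_l\|\le \mathrm{const}(\delta)\,(1+j)^{p/2}e^{-\delta|j-l|}.\tag{4}$$

Orders add under multiplication and are preserved by Hermitian conjugation. A background is *admissible* if

$$C_i=a_i^\dagger+A_i,\qquad A_i\ \text{of order}\ -3.$$

This is the analogue of the $|x|^{-3}$ decay of an instanton in singular gauge.

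For fields we use the norm $\|f\|^2=\mathrm{Tr}f^\dagger f$. The operator $H\ge0$ is the Friedrichs extension of (3) from finite matrices. Equations for $f$ are understood entry by entry, and $\lesssim$ denotes inequality up to a constant factor.

Write $H=H_0+V$, where

$$H_0=D-K_+-K_-,\qquad Df=\hat nf+f\hat n+d\,f,$$

$$K_+f=\sum_ia_i^\dagger fa_i,\qquad K_-f=\sum_ia_ifa_i^\dagger.$$

The eigenspaces of $D$ will be called levels. A field is *rapidly decaying* if $\|D^sf\|<\infty$ for all $s$, and similarly for vectors, with $\nu$ in place of $D$. Rapidly decaying fields lie in the domain of $H$.

On the *bulk block*, which consists of operators in $\mathcal F\otimes\mathbb C^N$, one has the $su(1,1)$ relations

$$[D,K_\pm]=\pm2K_\pm,\qquad[K_-,K_+]=D.\tag{5}$$

On the other three blocks $K_\pm=0$ and $H_0=D$.

In the plane-wave basis of the bulk block, $H_0=\kappa^2$ and $D=\frac12(\kappa^2-\partial_\kappa^2)$, where $\kappa\in\mathbb R^{2d}$ is the momentum. We use two standard facts about this block, valid for $\lambda>0$ [10].

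**(F1)** Let $2s$ be a positive integer and $\|D^se\|<\infty$. Then $f=e/(\kappa^2-\lambda)$ is normalizable if and only if $e$ vanishes on the sphere $\kappa^2=\lambda$. In that case $\|D^{s-1/2}f\|<\infty$. This is Hardy's inequality in the direction normal to the sphere.

**(F2)** The operator $D^{-3/8}(H_0-z)^{-1}D^{-3/8}$ is norm continuous up to $z=\lambda+i0$. The quantity $\mathrm{Im}\langle e,(H_0-\lambda-i0)^{-1}e\rangle$ is a positive multiple of the integral of $|e|^2$ over the sphere.

We first dispose of massless modes.

**Lemma 1.** *If $H$ has eigenvalue zero, there is a non-zero finite-dimensional space of rapidly decaying vectors which is invariant under all $C_i$ and $C_i^\dagger$.*

*Proof.* If $Hf=0$, then $f$ commutes with all $C_i$ and $C_i^\dagger$, and so does the compact operator $f^\dagger f$. Take an eigenspace of the latter with non-zero eigenvalue. If it lies in the domain of $\nu^s$, then $a_i^\dagger=C_i-A_i$ maps it into that domain. It therefore lies in the domain of $\nu^{s+1/2}$, and we iterate. ∎

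Next we estimate $V$. A *weight* is a positive function $W(D)$ whose values at neighbouring levels have bounded ratios.

**Lemma 2.** *Let $f$ grow at most polynomially with the level, and let $e=(H_0-z)f$. Then*

$$\|WVf\|\lesssim\|WD^{-1/2}e\|+\|WD^{-1}f\|.\tag{6}$$

*If $(H-z)f=\varphi$, then*

$$\|WDe\|\lesssim\|WD\varphi\|+\|Wf\|.\tag{7}$$

*The constants depend on $W$ only through the bound on its ratios, and are uniform for bounded $z$.*

*Proof.* Each term of $V$ contains at most one oscillator and at least one factor of order $-3$. That factor is $A_i$, $A_i^\dagger$, or the projector on $\mathbb C^k$. Taking $\delta$ large in (4), the Schur test gives

$$\|WVf\|\lesssim\|WD^{1/2}(\nu^{-3/2}f)\|+\|WD^{1/2}(f\nu^{-3/2})\|.\tag{8}$$

Now use $Df=e+zf+K_+f+K_-f$. The operators $K_\pm$ shift each index by one and have size at most of order $(\nu D)^{1/2}$, where $\nu$ may be taken on either side of $f$. Hence, for any weight $w$ and $b=\frac32,1,\frac12$,

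$$\|w(\nu^{-b}f)\|\lesssim\|wD^{-1}e\|+\|wD^{-1/2}(\nu^{1/2-b}f)\|.$$

Applying this three times, starting from $w=WD^{1/2}$, bounds the first term of (8) by the right-hand side of (6). The second term is treated in the same way.

Finally, let $e=\varphi-Vf$. Eq. (8) gives $\|WD^{-1/2}e\|\lesssim\|WD^{-1/2}\varphi\|+\|Wf\|$. Applying (6) successively with the weights $W$, $WD^{1/2}$ and $WD$ gives (7). ∎

### 3.2 Decay of localized modes

The background decays only as a power. Nevertheless, a localized mode must decay faster than any Gaussian in space.

**Lemma 3.** *If $f$ is normalizable and $Hf=\lambda f$ with $\lambda>0$, then $\|r^Df\|<\infty$ for every $r>1$.*

*Proof.* Let $e=(H_0-\lambda)f$. If $\|D^sf\|<\infty$ with $2s$ a non-negative integer, then $\|D^{s+1}e\|<\infty$ by (7). It follows that $\|D^{s+1/2}f\|<\infty$, by (F1) on the bulk block and by $(D-\lambda)f=e$ on the others. Thus $f$ is rapidly decaying. To go further we derive a Carleman estimate for $H_0$.

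*Weights.* Work in the bulk block at fixed parity of $D$. Label the levels by $t=(D+1-\lambda)/2$, so that $K_\pm$ shift $t$ by $\pm1$. Fix $r>1$, take a large parameter $\mu$, and put

$$Y_t=\frac{\Gamma(t+r\mu)\,\Gamma(\mu)}{\Gamma(t+\mu)\,\Gamma(r\mu)},\qquad\beta_t=\frac{(r-1)\mu t}{2t+(r+1)\mu},\qquad b_t^\pm=t\pm\beta_t .$$

Then $Y_{t+1}/Y_t=b_t^+/b_t^-\le r$. Also $0<\beta_t<t$, the ratio $\beta_t/t$ decreases, and

$$\beta_t-\beta_{t-1}\ge\beta_t^2/t^2.\tag{9}$$

Choose a level $t_0$, independent of $\mu$, such that $\beta_t\ge1$ for $t,\mu\ge t_0$. For $t\ge t_0$ define

$$u_t=\frac{Y_t}{b_t^-}=\frac{Y_{t+1}}{b_t^+},\qquad U_{t+1}=U_t+u_t,\qquad U_{t_0}=\frac{Y_{t_0}}{\beta_{t_0}}.$$

By induction,

$$\frac{Y_t}{2\beta_t}\le U_t\le\frac{Y_t}{\beta_t}.\tag{10}$$

The lower bound propagates because $Y_{t+1}-Y_t=2\beta_tu_t$ and $\beta_t$ increases. The upper bound propagates because

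$$\frac{Y_t}{\beta_t}+u_t=\frac{t\,Y_{t+1}}{\beta_tb_t^+}\le\frac{t\,Y_{t+1}}{\beta_t(t+1)}\le\frac{Y_{t+1}}{\beta_{t+1}}.$$

*An identity.* Let $g$ be rapidly decaying, with $g_t=0$ for $t\le t_0$, and let

$$h_t=\big((H_0-\lambda)g\big)_t=(2t-1)g_t-K_+g_{t-1}-K_-g_{t+1}.$$

Introduce

$$p_t=\|g_t\|^2,\qquad x_t=\mathrm{Re}\langle g_{t+1},K_+g_t\rangle,\qquad Q_t=\|K_+g_t\|^2+\|K_-g_{t+1}\|^2-2t\,x_t,$$

$$\xi_t=K_+g_t-b_t^+g_{t+1},\qquad\eta_t=K_-g_{t+1}-b_t^-g_t .$$

By (5), $\|K_+g_t\|^2-\|K_-g_t\|^2=(2t-1+\lambda)p_t$. Together with the definitions, this gives

$$\begin{aligned}
x_t+x_{t-1}&=(2t-1)p_t-\mathrm{Re}\langle h_t,g_t\rangle,\\
Q_t-Q_{t-1}&=\lambda p_t+\mathrm{Re}\langle h_t,\;g_t+K_+g_{t-1}-K_-g_{t+1}\rangle,\\
Q_t&=\|\xi_t\|^2+\|\eta_t\|^2+2t\,x_t-(b_t^-)^2p_t-(b_t^+)^2p_{t+1}.
\end{aligned}$$

Multiply the second line by $U_t$ and sum by parts, so that its left-hand side becomes $-\sum u_tQ_t$. Insert the third line, use $2tu_t=Y_t+Y_{t+1}$, and eliminate $x_t$ by the first line. The result is

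$$\begin{aligned}
&\sum_t\big[\lambda U_t+Y_t(\beta_t-\beta_{t-1})\big]p_t+\sum_tu_t\big(\|\xi_t\|^2+\|\eta_t\|^2\big)\\
&\qquad=\sum_t\mathrm{Re}\Big\langle h_t,\ \big[Y_t-U_t(\beta_t+\beta_{t-1})\big]g_t-U_t(\xi_{t-1}-\eta_t)\Big\rangle .
\end{aligned}$$

By (9) and (10), the bracket on the left is at least

$$Y_t\Big(\frac{\lambda}{2\beta_t}+\frac{\beta_t^2}{t^2}\Big)\gtrsim Y_t\,t^{-2/3}.$$

The bracket on the right is at most $Y_t$ in modulus. Also $U_t^2/u_t\le tY_t$ and $U_t^2/u_{t-1}\le2tY_t$. The Cauchy–Schwarz inequality therefore gives, with $W=Y^{1/2}$,

$$\|WD^{-1/3}g\|\lesssim\|WD^{1/2}(H_0-\lambda)g\|,\tag{11}$$

uniformly in $\mu$.

*Conclusion.* Set $Y_t=1$ for $t<0$. Then $Y_t$ is a non-decreasing function of real $t$, so $W$ is a weight on the levels of both parities, uniformly in $\mu$. Apply (11) to the high-level bulk part of $f$, and use $(D-\lambda)f=e$ on the other blocks. Together with (7), this gives

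$$\|WD^{-1/3}f\|\lesssim1+\|WD^{1/2}e\|\lesssim1+\|WD^{-1/2}f\|.$$

All these norms are finite, since $W$ grows polynomially. At high levels the last term is absorbed by the left-hand side. At low levels it is bounded independently of $\mu$. So $\|WD^{-1/3}f\|$ stays bounded as $\mu\to\infty$, while $Y_t\to r^t$. Since $r$ is arbitrary, the lemma follows. ∎

For exactly Gaussian weights there is a stronger estimate.

**Lemma 4.** *For real $\lambda$, $r\ge4$ and rapidly decaying $g$ in the bulk block,*

$$\|(D-\lambda-rK_+-r^{-1}K_-)g\|\ge\frac r2\,\|D^{1/2}g\|.\tag{12}$$

*Proof.* Let $r_\pm=(r\pm r^{-1})/2$. The Hermitian and anti-Hermitian parts of the operator are $S=D-\lambda-r_+(K_++K_-)$ and $S'=-r_-(K_+-K_-)$. The squared norm on the left is at least $\langle g,[S,S']g\rangle$. By (5),

$$[S,S']=2r_-\big(H_0+(r_+-1)D\big)\ge\frac{r^2}{4}D.\qquad∎$$

### 3.3 Axially symmetric backgrounds

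A background is *axially symmetric* if $[L,C_i]=C_i$ for an operator $L=\hat n+\gamma$, where $\gamma$ acts as a constant Hermitian matrix on $\mathbb C^N$ and on $\mathbb C^k$.

**Proposition 1.** *Let the background be admissible and axially symmetric. Suppose that for every non-zero $w\in\mathbb C^d$ the operator $\sum w_iC_i$ annihilates no eigenvector of $L$. Then $H$ has no positive eigenvalues.*

*Proof.* Let $Hf=\lambda f$ with $\lambda>0$. Since $H$ commutes with $[L,\cdot\,]$, we may assume that $f$ is an eigenvector of the latter. Write $f=\sum f_l$, where $f_lL=lf_l$. Each $f_l$ has finite rank, and $\hat n=l+O(1)$ on both of its indices. By (8), $V$ is therefore bounded in this sector. It splits as $V_0+V_++V_-$, where the three terms change $l$ by $0$, $1$ and $-1$.

Take $l_0$ large and put $g=\sum_{l>l_0}r^lf_l$. This field lies in the bulk block, and it is rapidly decaying by Lemma 3. Conjugating $H-\lambda$ by $r^l$ produces the operator in (12), plus $V_0+rV_++r^{-1}V_-$. For $l_0$ large enough, independently of $r\ge4$, the image of $g$ under this operator has norm at least $r\|g\|$.

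On the other hand, the eigenvalue equation shows that this image is supported at $l_0-1<l\le l_0+1$. Its norm is thus $O(r^{l_0+1})$, and

$$\sum_{l>l_0}r^{2(l-l_0)}\|f_l\|^2\lesssim1 .$$

Letting $r\to\infty$, we find that $f_l=0$ for $l>l_0$.

Let $f_l=\sum_{\alpha=1}^R|\psi_\alpha\rangle\langle\psi'_\alpha|$ be the last non-zero component, with $R$ its rank. The eigenvalue equation at $l+1$ reads

$$\sum_iC_if_lC_i^\dagger=0 .$$

For $d=1$ this contradicts the hypothesis at once. For $d=2$, let $X$ and $X'$ be the matrices whose $2R$ columns are $C_i\psi_\alpha$ and $C_i\psi'_\alpha$. Then $XX'^\dagger=0$, so their ranks add up to at most $2R$. One of them, say $X$, has rank at most $R$.

All the operators $w_1C_1+w_2C_2$ then map the $R$-dimensional span of the $\psi_\alpha$ into one fixed space of dimension $R$. The determinant of this map is a homogeneous polynomial in $w$ of degree $R$, so it vanishes at some $w\ne0$. This again contradicts the hypothesis. ∎

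### 3.4 Deformations of the background

We now remove the symmetry. Continuity and analyticity of $A_i$ refer to the norms given by the best constants in (4).

**Proposition 2.** *Consider a continuous family of admissible backgrounds, with parameter $s$, such that no $H(s)$ has eigenvalue zero. Then the set*

$$\Sigma=\{(s,\lambda):\ \lambda\text{ is an eigenvalue of }H(s)\}$$

*is closed. If $s$ ranges over a real interval, the family is real-analytic, and $H(s_0)$ has no eigenvalues for some $s_0$, then $\Sigma$ is discrete.*

*Proof.* Take $W=2^D$. Let $\mathcal H_W$ be the space with norm $\|Wf\|$, and let $\mathcal G$ be the completion of finite matrices in the norm $\|WH_0f\|$. By Lemma 4 with $r=4$, and by (6),

$$\|WD^{1/2}f\|+\|WD^{1/2}Vf\|\lesssim\|WH_0f\|.$$

Since $D^{-1/2}$ is compact, the map

$$H(s)-\lambda:\ \mathcal G\to\mathcal H_W\tag{13}$$

is an isometry plus a compact operator, for every complex $\lambda$.

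Elements of its kernel are eigenvectors of $H(s)$, so a kernel exists only for real $\lambda>0$. Conversely, Lemma 3 puts every eigenvector into $\mathcal G$. Along any convergent sequence in $\Sigma$, compactness gives a subsequence of normalized kernel vectors which converges in $\mathcal G$. Hence $\Sigma$ is closed.

Now let the family be analytic, and continue (13) to complex $s$ near a point of $\Sigma$. At that point the map has a finite-dimensional kernel and closed range. For nearby $(s,\lambda)$ we can therefore solve for the component orthogonal to this kernel. What remains is a holomorphic matrix with finitely many columns, and (13) has a kernel exactly where the maximal minors of this matrix vanish. These points form an analytic subset of a neighbourhood in $\mathbb C^2$.

For real $s$ this subset contains only real $\lambda$. So it contains neither an open set nor a piece of a complex line $s=\mathrm{const}$. Either the given point is isolated, or a Puiseux branch $\lambda(s)$ passes through it. All determinations of such a branch are real for real $s$ on both sides of the point, which rules out fractional powers. This is Rellich's argument [13]. Thus a real-analytic arc $\lambda(s)$ in $\Sigma$ passes through every non-isolated point.

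On such an arc, normalized eigenvectors $f_{s'}$ converge along a sequence $s'\to s$ to an eigenvector $f$ of $H(s)$. From

$$\big(\lambda(s')-\lambda(s)\big)\langle f,f_{s'}\rangle=\langle f,(H(s')-H(s))f_{s'}\rangle$$

we get $d\lambda/ds=\langle f,\partial_sH\,f\rangle$. The form $\langle f,Hf\rangle$ is a sum of squared norms of commutators, and $\partial_sC_i$ is bounded. Therefore

$$|d\sqrt\lambda/ds|\le c,$$

with $c$ uniform on compact intervals.

Suppose that $(s_1,\lambda_1)$ is non-isolated, say with $s_1>s_0$. The non-isolated points with $s_0\le s\le s_1$ and $\sqrt\lambda\le\sqrt{\lambda_1}+c(s_1-s)$ form a non-empty compact set. Take a point of this set with the least $s$. If $s>s_0$, the arc through it gives a point of the set with smaller $s$. So $s=s_0$, which is impossible because $H(s_0)$ has no eigenvalues. ∎

### 3.5 Absolute continuity

**Proposition 3.** *An admissible background for which $H$ has no eigenvalues is leaky.*

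*Proof.* We follow Agmon [10]. Let $\varphi$ be a finite matrix and $\lambda>0$. It suffices to show that $\|D^{-1/2}(H-z)^{-1}\varphi\|$ is bounded for $z$ near $\lambda$ with $\mathrm{Im}\,z>0$. The spectral measure of $\varphi$ then has a bounded density near $\lambda$ [14].

If it is not bounded, there are $z_j\to\lambda$, $\epsilon_j\to0$ and $f_j$ with

$$(H-z_j)f_j=\epsilon_j\varphi,\qquad\|D^{-1/2}f_j\|=1.$$

Let $e_j=(H_0-z_j)f_j$. By (7), $\|D^{1/2}e_j\|$ is bounded, so $D^{3/8}e_j\to D^{3/8}e$ along a subsequence. By (F2), $D^{-3/8}f_j$ converges on the bulk block. On the other blocks $Df_j=z_jf_j+e_j$, so $D^{1/2}f_j$ is bounded there and a further subsequence converges in norm.

The limit $f$ is non-zero and solves $(H-\lambda)f=0$. Its bulk part is $(H_0-\lambda-i0)^{-1}e$. On the bulk block,

$$|\mathrm{Im}\langle e_j,f_j\rangle|\le\mathrm{Im}\,z_j\,\|f_j\|^2=|\mathrm{Im}\langle\epsilon_j\varphi,f_j\rangle|\to0 .$$

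By (F2), $e$ vanishes on the sphere $\kappa^2=\lambda$, and by (F1), $f$ is normalizable. By Lemma 3 it is then a rapidly decaying eigenvector, which is a contradiction. ∎

## 4 Quasi-localization on noncommutative instantons

### 4.1 Instanton solutions

We recall the noncommutative ADHM construction [3, 4]. Take $k\times k$ matrices $B_1,B_2$ and $k\times N$ matrices $I,J^\dagger$ obeying

$$[B_1,B_2]+IJ=0,\qquad[B_1,B_1^\dagger]+[B_2,B_2^\dagger]+II^\dagger-J^\dagger J=0.\tag{14}$$

For anti-self-dual noncommutativity, the complex coordinates in units of $\sqrt\theta$ are $z_1=a_1^\dagger$ and $z_2=a_2$. They commute. Put

$$\tau=(B_2-z_2,\ B_1-z_1,\ I),\qquad\sigma=\begin{pmatrix}z_1-B_1\\B_2-z_2\\J\end{pmatrix},\qquad\mathcal D=\begin{pmatrix}\tau\\\sigma^\dagger\end{pmatrix}.$$

Eqs. (14) imply $\tau\sigma=0$ and $\tau\tau^\dagger=\sigma^\dagger\sigma\equiv\Delta$. Let $G=\Delta^{-1}$, and let $P=1-\mathcal D^\dagger G\mathcal D$ be the projector on $\ker\mathcal D$. The gauge field is $C_i=Pa_i^\dagger P$, acting in $\ker\mathcal D$. Its anti-self-duality is the statement that

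$$[C_i^\dagger,C_j]=\delta_{ij}\Theta\tag{15}$$

for some operator $\Theta$.

In the Appendix we show that $G$ exists and that every such field is gauge equivalent to an admissible one. The admissible field depends analytically on the data.

The data are *regular* if no common eigenvector of $B_1$ and $B_2$ is annihilated by $J$.

**Lemma 5.** *For regular data, $C_1$ and $C_2^\dagger$ have no rapidly decaying common eigenvector.*

*Proof.* Let $\psi\in\ker\mathcal D$ be such a vector. After a translation, which shifts the $B_i$ by constants, we may assume that $Pz_i\psi=0$. Since $\tau$ commutes with $z_i$, we have $\tau z_i\psi=0$. Hence

$$z_i\psi=\sigma\chi_i,\qquad\chi_i=G\sigma^\dagger z_i\psi .$$

The operator $\sigma$ is injective and commutes with $z_i$, so $a_1^\dagger\chi_2=a_2\chi_1$.

Write $\chi_1=a_1^\dagger\chi+\chi'$, where $\chi'$ contains no quanta of the first oscillator. Then $a_1^\dagger(\chi_2-a_2\chi)=a_2\chi'$. The two sides are orthogonal, so both vanish, and $\chi'=|0\rangle\otimes x$ with $x\in\mathbb C^k$.

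The vacuum component of $a_1^\dagger(\psi-\sigma\chi)=\sigma\chi'$ gives $B_1x=B_2x=Jx=0$. By regularity $x=0$. Thus $\psi=\sigma\chi$, and since $\sigma^\dagger\psi=0$, we get $\psi=0$. ∎

By (15), $C_1$ and $C_2^\dagger$ commute, so they have a common eigenvector in any finite-dimensional invariant space. Lemmas 1 and 5 then show that $H$ has no zero eigenvalue on a regular instanton.

### 4.2 Axially symmetric instantons

We call the data axially symmetric if there are Hermitian matrices $\gamma_k$ and $\gamma_N$ with

$$[\gamma_k,B_1]=B_1,\qquad[\gamma_k,B_2]=-B_2,\qquad\gamma_kI=I\gamma_N,\qquad\gamma_NJ=J\gamma_k.\tag{16}$$

The background is then axially symmetric in the sense of Sect. 3.3, as shown in the Appendix.

Let us check the hypothesis of Proposition 1 for regular data. For a unit vector $w$, put

$$Z=w_1C_1+w_2C_2,\qquad Z'=w_1C_2^\dagger-w_2C_1^\dagger .$$

Eq. (15) gives

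$$[Z,Z']=0,\qquad Z^\dagger Z+Z'^\dagger Z'=ZZ^\dagger+Z'Z'^\dagger.\tag{17}$$

Suppose that $Z\psi=0$ for an eigenvector $\psi$ of $L$. The operator $Z'$ lowers $L$, which is bounded below, so there is a last non-zero vector among the $Z'^j\psi$. This vector is annihilated by $Z$ and $Z'$. By (17) it is also annihilated by $Z^\dagger$ and $Z'^\dagger$, and hence by all $C_i$ and $C_i^\dagger$. This contradicts Lemma 5.

Propositions 1 and 3 now give (B).

The one-instanton and the block-diagonal solutions of Ref. [1] have $B_i=0$, and satisfy (16) with $\gamma_k=0$, $\gamma_N=0$. Regular axially symmetric data exist for every charge. For $N=2$, let $e_1,\dots,e_k$ be an orthonormal basis of $\mathbb C^k$ and take, with $\rho\ne0$,

$$B_1=B_2^\dagger=\rho\sum_{j=1}^{k-1}e_{j+1}e_j^\dagger,\qquad I=\rho\,(e_1,\ e_k),\qquad J^\dagger=\rho\,(e_1,\ -e_k).\tag{18}$$

These data obey (14). They obey (16) with $\gamma_ke_j=je_j$ and $\gamma_N=\mathrm{diag}(1,k)$. They are regular, since the only eigenvector of $B_1$ is $e_k$, up to a factor, and $Je_k\ne0$. For $k=2$ they describe the two-instanton in the Appendix of Ref. [1]. For $N>2$ one adds zero columns to $I$ and $J^\dagger$.

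### 4.3 General multi-instanton case

The regular solutions of (14) form a connected real-analytic manifold $\mathcal M$. Indeed, $U(k)$ acts freely on them, and the quotient is the space of framed holomorphic bundles on $\mathbb{CP}^2$. The latter is Zariski open in the smooth connected variety of framed torsion-free sheaves [15].

Let $\mathcal M_\Lambda\subset\mathcal M$ be the set on which $H$ has an eigenvalue $\lambda\le\Lambda$. It is closed by Proposition 2.

Give $\mathcal M$ a complete real-analytic metric, for example the one induced by a closed analytic embedding in Euclidean space [16]. Consider the exponential map at the point (18). It is surjective, and it takes rays to analytic paths that start at a leaky instanton. By Proposition 2, the preimage of $\mathcal M_\Lambda$ meets each ray in a discrete set. This preimage is closed, so it has measure zero by Fubini's theorem. Its image $\mathcal M_\Lambda$ has measure zero as well.

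Outside the union of the sets $\mathcal M_\Lambda$, $\Lambda=1,2,\dots$, the operator $H$ has no eigenvalues, and Proposition 3 applies. This proves (C).

### 4.4 Zero-size constituents

Suppose that $B_ix=y_ix$ and $Jx=0$ for some $x\ne0$. The second of Eqs. (14) gives

$$\sum_i\|(B_i-y_i)^\dagger x\|^2+\|I^\dagger x\|^2=0 .$$

The line spanned by $x$ therefore splits off from the data. It contributes one vector to $\ker\mathcal D$, on which $C_1=y_1$ and $C_2^\dagger=y_2$. This is a zero-size instanton located at $y$. Repeating the step, we obtain

$$C_i=C_i^{\rm reg}\oplus\mathrm{diag}\big(c_i^{(1)},\dots,c_i^{(k')}\big),$$

where the regular part may be the vacuum.

The operator $H$ preserves the corresponding blocks of $f$. Between two zero-size instantons it is the number $\sum_i|c_i^{(\alpha)}-c_i^{(\beta)}|^2$. Between a zero-size instanton and the regular part it is

$$\frac12\sum_i\big\{C_i^{\rm reg}-c_i^{(\alpha)},\ (C_i^{\rm reg}-c_i^{(\alpha)})^\dagger\big\}.$$

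This operator equals $\nu$ plus terms of order $1$, so it has discrete spectrum. The remaining block is the mass operator of the regular part. This proves (D).

We conclude that, whenever the regular part is leaky, the only fields that stay on the soliton are the gauge fields of the unbroken world-volume group and the fields charged under it.

## Appendix. Singular gauge for a general instanton

Multiply the ADHM data by $\rho\in[0,1]$. This preserves (14) and defines $\mathcal D_\rho$, $\Delta_\rho$, $G_\rho$ and $P_\rho$. We use the notion of order (4) for operators in $\mathcal F$ tensored with any finite-dimensional space.

*The Green's function.* We have

$$\Delta_\rho=\frac12\sum_i\big\{z_i-\rho B_i,\ (z_i-\rho B_i)^\dagger\big\}+\frac{\rho^2}{2}\,(II^\dagger+J^\dagger J).$$

This is $\nu$ plus terms of order $1$, so its spectrum is discrete. A zero vector would obey $a_1^\dagger\chi=\rho B_1\chi$. Its components would then span a finite-dimensional subspace of $\mathcal F$ invariant under $a_1^\dagger$, which is impossible. So $G_\rho$ exists.

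To estimate it we use the Combes–Thomas argument [17]. The operators $e^{\delta\hat n}\Delta_\rho e^{-\delta\hat n}$ form an entire family in $\delta$, with a common domain and compact resolvent. Imaginary shifts of $\delta$ act by unitary conjugation. The set of $\delta$ at which the operator is not invertible is thus invariant under imaginary shifts. It is also discrete, by the analytic Fredholm theorem, so it is empty.

Hence $\nu e^{\delta\hat n}G_\rho e^{-\delta\hat n}$ is bounded for all real $\delta$, and $G_\rho$ has order $-2$. It follows that $P_\rho$ has order $0$, that $[a_i^\dagger,P_\rho]$ has order $-1$, and that

$$[a_i^\dagger,G_\rho]=-G_\rho[a_i^\dagger,\Delta_\rho]G_\rho$$

has order $-3$.

*The gauge transformation.* At $\rho=0$ the kernel of $\mathcal D_0$ consists of the summand $\mathcal F\otimes\mathbb C^N$ and the vectors $|0\rangle\otimes\mathbb C^k$ in the first summand. This is the space $\mathcal E$, and $P_0a_i^\dagger P_0$ is $a_i^\dagger$ extended by zero.

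Following Kato [13], define unitary operators $\Omega_\rho$ by

$$\dot\Omega=R\,\Omega,\qquad\Omega_0=1,\qquad R=[\dot P,P]=P\dot{\mathcal D}^\dagger G\mathcal D-\mathcal D^\dagger G\dot{\mathcal D}P,$$

where the dot denotes $\partial_\rho$. They satisfy $\Omega_\rho P_0\Omega_\rho^\dagger=P_\rho$.

Since $\dot{\mathcal D}$ is a constant matrix, $R$ has order $-1$ and $[a_i^\dagger,R]$ has order $-2$. For every $\delta$, the Dyson series for $\Omega$ converges in the algebra norm

$$\sum_l e^{\delta|l|}\sup_j\|\Pi_jK\Pi_{j+l}\|.$$

So $\Omega$ has order $0$, and $\Omega-1=\int R\,\Omega\,d\rho$ has order $-1$.

Transported to $\mathcal E$, the gauge field is

$$\Omega_1^\dagger C_i\Omega_1=a_i^\dagger+A_i,\qquad A_i=\int_0^1P_0\,\Omega_\rho^\dagger\,[a_i^\dagger,R_\rho]\,\Omega_\rho\,P_0\,d\rho .$$

Replacing $\Omega_\rho$ by $1$ changes $A_i$ by terms of order $-3$. Let $P_N$ project on the summand $\mathcal F\otimes\mathbb C^N$. Since $\mathcal DP_N$ is a constant matrix, the formula for $R$ shows that $P_N[a_i^\dagger,R]P_N$ has order $-3$. The remaining blocks of $A_i$ have one index at $\hat n=0$, so they decay faster than any exponential in the other. Thus $A_i$ has order $-3$, and the background is admissible.

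*Analyticity and symmetry.* A small change of the data changes $\Delta_\rho$ by a small operator of order $1$. The Neumann series for $G_\rho$ and the Dyson series for $\Omega_\rho$ converge uniformly in $\rho$. Hence $A_i$ is real-analytic in the data, in each of the norms (4).

Finally, if (16) holds, the operator

$$\hat n+\mathrm{diag}(\gamma_k-1,\ \gamma_k+1,\ \gamma_N)$$

commutes with all $P_\rho$, and hence with $\Omega_\rho$. Its restriction to $\mathcal E$ is the operator $L$ required in Sect. 3.3.
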